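\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\G}{{\bf G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\newcommand{\trd}{{\rm tr.deg}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\rk}{{\rm rk}}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Quasiminimal continuation of the $j$-invariant\\ and of Shimura uniformisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $j$-invariant, and the uniformising map of every pure Shimura variety, extends beyond its natural boundary to a map which makes the complex field a quasiminimal structure with a categorical axiomatisation. This settles a conjecture of Zilber, up to the modular Schanuel conjecture which it contains.
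\end{abstract}

\section{Introduction}

\bpk
The programme of pseudo-analytic structures expects the complex field with a classical transcendental function to be the only model of cardinality continuum of a short list of axioms: functional equations, a Schanuel condition, existential closedness and countable closure. The structure should then be {\em quasiminimal}, that is, every definable subset of $\C$ should be countable or co-countable.

For the $j$-invariant this fails, because the upper half-plane $\HH$ is definable. The same obstacle arises for all Shimura varieties. In section 2 of \cite{Z} Zilber proposed to remove it by continuing $j$ to a multivalued function $J$ on $\C\setminus\Q$, and suggested the categoricity of $(\C;+,\cdot,J)$ as a conjecture.

We construct such a $J$. Quasiminimality and categoricity are unconditional if the Schanuel condition is taken over a countable subfield. The version over $\Q$ turns out to be equivalent to the modular Schanuel conjecture. We also prove the corresponding theorem with {\em single-valued} maps, for all pure Shimura varieties at once.

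The difficulty is that the values on the Hermitian domain are prescribed. When we solve a system of equations, some arguments may be forced into the domain, where nothing can be chosen. We show that these arguments can be arranged in a triangular order, so that the prescribed values never obstruct the solution.
\epk

\bpk
Section~\ref{s2} recalls earlier work and states the results. Sections \ref{s3} and \ref{s4} give the setting and the axioms. The continuation is built in section~\ref{s5}, categoricity is proved in section~\ref{s6}, and the main theorems are deduced in section~\ref{s7}.

The continuation is not holomorphic, and it uses the axiom of choice (necessarily so, see \ref{limits}). The method needs room outside the domain. It says nothing about the quasiminimality conjecture for $\exp$, or about mixed Shimura varieties.
\epk

\section{Pseudo-analytic continuation}\label{s2}

\bpk
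The model for this subject is Zilber's pseudo-exponentiation \cite{Zexp}, built by Hrushovski's method \cite{Hr}; see \cite{BK} for a general treatment. For $j$ and for Shimura varieties, categoricity has been studied in the two-sorted setting, where the domain carries no field structure \cite{DH,Et}. In the one-sorted setting Aslanyan and Kirby \cite{AK} obtained quasiminimality after blurring $j$ by $\mathrm{GL}_2(C)$, for a countable algebraically closed field $C$. Recently Aslanyan \cite{As} proved existential closedness for $j$ on $\C\setminus\R$. He notes there that the missing domain has been an obstacle to treating $j$ as a pseudo-analytic structure.
\epk

\bpk\label{J}
Call $y,y'$ {\em isogenous} if they satisfy a modular equation $\Phi_N(y,y')=0$. Zilber asks for a relation $J$ between $\C\setminus\Q$ and $\C$ such that
\begin{itemize}
\item[(i)] for each $x$ the set $J(x)=\{y:J(x,y)\}$ is an isogeny class;
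\item[(ii)] $J(gx)=J(x)$ for all $g\in\mathrm{GL}_2(\Q)$;
\item[(iii)] $j(x)\in J(x)$ for all $x\in\HH$.
\end{itemize}
The condition $\mathrm{SCH}_J$ says that
$$\trd_\Q(x_1,y_1,\ldots,x_n,y_n)\ge n$$
whenever $y_i\in J(x_i)$, and the $x_i$ lie in distinct $\mathrm{GL}_2(\Q)$-orbits and are not imaginary quadratic. Its restriction to $\HH$ is the {\em modular Schanuel conjecture}. The axiom of existential closedness is left to be formulated in \cite{Z}. We give it in \ref{axioms} and \ref{proofA}.

\medskip
{\bf Theorem A.} {\em There is a relation $J$ satisfying (i)--(iii) such that $(\C;+,\cdot,J)$ is quasiminimal. It is the model of cardinality continuum of axioms {\rm COV + SCH + EC + CC}, stated over a countable subfield $C$, which have exactly one model in each uncountable cardinality.

One can have $C=\Qb$ and $\mathrm{SCH}_J$ if and only if the modular Schanuel conjecture holds.}
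\epk

\bpk
Now let $p_\Gamma:D\to S_\Gamma=\Gamma\backslash D$ run through the uniformisations of all connected Shimura varieties. Let $\G$ be the adjoint group and $\check D\supset D$ the compact dual. Conjecture D of \cite{Z} says here that $\trd_\Q(x,p_\Gamma(x))$ is at least the dimension of the smallest special subvariety containing $p_\Gamma(x)$.

\medskip
{\bf Theorem B.} {\em The maps $p_\Gamma$ extend simultaneously to maps $q_\Gamma$, defined on $D$ and outside a countable union of proper subvarieties of $\check D$, so that the following hold.
\begin{itemize}
\item[(i)] All Hecke equations are preserved: for each $x$ in the domain there is $u\in D$ with $q_\Gamma(gx)=p_\Gamma(gu)$ for all $g\in\G(\Q)^+$.
\item[(ii)] The field $\C$ with all the $q_\Gamma$ is quasiminimal.
\item[(iii)] The $q_\Gamma$ are determined by their restrictions to generic points of simple Shimura data. These restrictions satisfy axioms {\rm COV + SCH + EC + CC}, stated over a countable subfield $C$, which have exactly one model in each uncountable cardinality.
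\end{itemize}
One can have $C=\Qb$, with the Schanuel inequality over $\Q$, if and only if Conjecture D holds for Shimura varieties.}

\medskip
In particular $j$ itself extends to a single-valued quasiminimal function, defined at all complex numbers which are not rational or quadratic, and satisfying all the modular equations for $\mathrm{GL}_2^+(\Q)$. This may seem to contradict a remark in \cite{Z} that $j$ cannot be extended. But we do not ask that the fibres remain single orbits, which is indeed impossible as $j$ is already onto. Nor do we ask that $j(-x)=j(x)$, which is excluded by \ref{limits}.
\epk

\bpk\label{aut}
The following consequence mentions only the classical maps.

\medskip
{\bf Corollary.} {\em There is a group of $2^{2^{\aleph_0}}$ automorphisms $\sigma$ of $\C$ over $\Qb$, transitive on the complement of a countable subfield, such that $\sigma p_\Gamma(x)=p_\Gamma(\sigma x)$ for every Shimura variety whenever $x$ and $\sigma x$ both lie in $D$.}
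\epk

\bpk
The predimension arguments below follow \cite{Hr,Zexp,BK}. A transfinite construction which preserves countable closure was used by Mantova \cite{Ma} to obtain involutions of pseudo-exponential fields. Lemma~\ref{closed} is a form, for Shimura varieties, of the countability of the $j$-closure of \cite{AEK}. The use of open Galois images comes from \cite{DH,Et}. Triangular systems are also the starting point of \cite{As}; Lemma~\ref{tri} treats factors of any dimension. We do not use the theorem of \cite{As}.
\epk

\section{Shimura coverings and their towers}\label{s3}

Fields are algebraically closed and contain $\Qb$, unless written as $A(a)$. We write $A\la a\ra$ for the algebraic closure of $A(a)$, and $\cc=2^{\aleph_0}$.

\bpk {\bf The setting.}
See \cite{Mi} for the facts on Shimura varieties recalled here. A {\em datum} $(\G,D)$ consists of an adjoint semisimple $\Q$-group and a connected component $D$ of a Shimura datum for it. A {\em level} is an arithmetic subgroup $\Gamma\subset\G(\Q)^+$ containing the image of a congruence subgroup of the simply connected cover of $\G$. The irreducible varieties $\check D$ and $S_\Gamma$, and the maps between them induced by morphisms of data, are defined over $\Qb$. Put
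$$\hat S=\varprojlim S_\Gamma,\qquad p=(p_\Gamma):D\to\hat S(\C).$$
A point $y$ of $\hat S$ is called a {\em tower}, and $y_\Gamma$ denotes its image in $S_\Gamma$. Note that $y$ is algebraic over $y_\Gamma$.

Choose one datum $(\G_s,D_s)$ in each isomorphism class with $\G_s$ simple over $\Q$. The countably many indices $s$ are called {\em sorts}. Let $G_s$ be the countable group of $\Q$-automorphisms of $\G_s$ preserving $D_s$. It acts on $\check D_s$ and $\hat S_s$ over $\Qb$, and $p$ is equivariant. {\em Orbit} means $G_s$-orbit; points of different sorts are in distinct orbits. We omit $s$ when it is clear.

Fix a neat level $\Gamma_s$ and put $S_s=S_{\Gamma_s}$. Until section~\ref{s7} we use only levels which are normal in $\Gamma_s$. So $\hat S_s\to S_s$ is a Galois cover with a profinite group $\hat\Gamma_s$, in which $\Gamma_s$ is dense. When several sorts occur, $\Gamma$ denotes a choice of one level for each.
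\epk

\bpk\label{special} {\bf Special embeddings.}
Let $(\G,D)$ be a datum, and let $x\in D$ have Mumford--Tate group ${\bf H}$. The point $x$ is {\em Hodge generic} if ${\bf H}=\G$. The orbit ${\bf H}(\R)^+x$ is the domain of a datum for ${\bf H}^{\rm ad}$. So it can be identified with a product $\prod D_{s_k}$, possibly empty, in which $x$ is Hodge generic. The inclusion induces a closed embedding and a map of towers,
$$\iota:\prod\check D_{s_k}\to\check D,\qquad \hat\iota:\prod\hat S_{s_k}\to\hat S,$$
both defined over $\Qb$, with $p\iota=\hat\iota p$. There are countably many such {\em special embeddings}, and $\iota$ is onto only if ${\bf H}=\G$. We have
\begin{equation}\label{HC}
\iota^{-1}(D)=\prod D_{s_k}.
\end{equation}
Indeed, in Harish-Chandra coordinates centred at $x$, the domain $D$ is bounded and convex in an affine cell of $\check D$, and the image of $\iota$ meets the cell in a linear subspace. So its intersection with $D$ is connected, and ${\bf H}(\R)^+x$ is open and closed in this intersection.

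For a field $K$, let $U_s(K)\subs\check D_s(K)$ consist of the points which lie in the image of no non-surjective special embedding and are fixed by no $g\neq1$ in $G_s$. Then $G_s$ acts freely on $U_s(K)$. A point of $S_\Gamma(K)$ is {\em Hodge generic} if it lies on no proper special subvariety. Both conditions exclude countably many subvarieties defined over $\Qb$.
\epk

\bpk\label{basic} {\bf Lemma.} {\em
\begin{itemize}
\item[(i)] $U_s(\C)\cap D_s$ is the set $D_s^\circ$ of Hodge generic points of $D_s$.
\item[(ii)] Points $x_i\in D^\circ_{s_i}$ in distinct orbits form a Hodge generic point of $\prod D_{s_i}$.
\item[(iii)] Every $x\in\check D(\C)$ lies in an affine chart, defined over $\Qb$, which contains $D$ as a bounded subset.
\end{itemize}}

{\bf Proof.} (i) If $g$ fixes $x\in D$, it fixes the Mumford--Tate group of $x$ pointwise. So $g=1$ when $x$ is Hodge generic. The rest follows from (\ref{HC}).

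(ii) The Mumford--Tate group of the tuple projects onto each $\G_{s_i}$. If it is proper, then by Goursat's lemma its projection to some pair of factors is the graph of an isomorphism. This isomorphism takes one $x_i$ to another.

(iii) Fix an open Schubert cell $\Omega$ over $\Qb$. The set of $g\in\G(\C)$ for which $g\Omega$ contains the closure of $D$ is open, and it is non-empty by Harish-Chandra's embedding. The condition $x\in g\Omega$ is Zariski open and non-empty, and $\G(\Qb)$ is dense. $\Box$
\epk

\bpk\label{AS} {\bf Fact} (Ax--Schanuel, \cite{MPT}, Theorem 1.1). {\em Let $W\subs\check D\times S_\Gamma$ be algebraic. Let $Z$ be an irreducible analytic subset of the intersection of $W$ with the graph of $p_\Gamma$, whose image in $S_\Gamma$ lies in no proper weakly special subvariety. Then $\dim W\ge\dim Z+\dim D$.}

\medskip
By definition, a weakly special subvariety of $\prod S_{s_i}$ through a Hodge generic point is obtained by fixing some of the coordinates.
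\epk

\bpk {\bf Definition.}
A {\em cover} on a field $K$ is a family of $G_s$-invariant sets $Y_s\subs\hat S_s(K)$ such that $Y_s$ projects onto the set of Hodge generic points of $S_s(K)$, and each fibre is one $\Gamma_s$-orbit. Then $Y_s$ projects onto the Hodge generic points at every level. On $\C$ we take $Y_s=p(D_s^\circ)$.

A subfield $A$ inherits the cover $Y(A)=Y\cap\hat S(A)$. An isomorphism $f:A\to A'$ over $\Qb$, between subfields of fields with covers $Y$ and $Y'$, is {\em standard} if $fY(A)\subs Y'(A')$. Equality follows, since the fibres are single orbits.
\epk

\bpk\label{OI} {\bf Lemma.} {\em Let $A$ be a countable subfield of a field with a cover $Y$, and let $a$ be a finite tuple. Let $y=(y_1,\ldots,y_m)$ be towers from $Y$, in distinct orbits, none defined over $A$. Then for all sufficiently small $\Gamma$, all tuples of towers lying above $y_\Gamma$ are conjugate over $A(a,y_\Gamma)$.}

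\medskip
{\bf Proof.} Let $z$ be the image of $y$ in $\prod S_{s_i}$. Embed $A\la a,z\ra$ in $\C$ over $\Qb$, and lift $z_i$ to $u_i\in D^\circ$.

The $u_i$ are in distinct orbits. For suppose $u_2=gu_1$. The image in $S$ of a translate $gv$ depends only on a finite level of the tower $v$. Choose $\gamma\in\Gamma_s$ such that $\gamma y_1$ agrees with $p(u_1)$ at that level. Then $g\gamma y_1$ and $y_2$ both lie over $z_2$, so they are in one orbit, a contradiction. Hence $z$ is Hodge generic, by \ref{basic}(ii).

Take a smooth variety $T$ over $A$ with function field $A(a,z)$, on which $z$ is a morphism. Let $\Lambda\subs\prod\Gamma_{s_i}$ be the image of $\pi_1(T(\C))$. By the Deligne--Andr\'e theorem (\cite{An}, Theorem 1), the identity component of the Zariski closure of $\Lambda$ is normal in the generic Mumford--Tate group, which is $\prod\G_{s_i}$. Each of its projections is non-trivial. Otherwise the non-constant map $z_i$ would lift to a map from a finite cover of $T$ to a bounded domain. So $\Lambda$ is Zariski dense.

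Now apply strong approximation (\cite{No}, Theorem 5.4): a finitely generated Zariski dense group of integral points of a simply connected semisimple $\Q$-group has open closure in the group of $\hat\Z$-points. By the definition of a level, $\Lambda$ has open closure in $\prod\hat\Gamma_{s_i}$. As $A$ is algebraically closed, this closure is the image of the absolute Galois group of $A(a,z)$. $\Box$
\epk

\bpk\label{transfer} {\bf Lemma.} {\em Let $A,a,y,\Gamma$ be as in \ref{OI}, and let $W$ be the locus of $(a,y_\Gamma)$ over $A$. Let $f:A\to A'$ be standard. Suppose that $y'$ is a tuple from $Y'$ and $(a',y'_\Gamma)$ is generic in $fW$ over $A'$. Then $f$ extends to a standard isomorphism $A\la a,y\ra\to A'\la a',y'\ra$ taking $(a,y)$ to $(a',y')$.}

\medskip
{\bf Proof.} Extend $f$ to a field isomorphism $h$ of the algebraic closures taking $(a,y_\Gamma)$ to $(a',y'_\Gamma)$. By \ref{OI} the tuple $h^{-1}y'$ is conjugate to $y$ over $A(a)$. So we can arrange that $hy=y'$.

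Let $v\in Y(A\la a,y\ra)$. If $v$ is defined over $A$, or lies in the orbit of some $y_i$, then $hv\in Y'$. Otherwise let $\Delta$ be a level given by \ref{OI} for the tuple $(y,v)$, and choose $v'\in Y'$ above $hv_\Delta$. There is an automorphism $\tau$ over $A(a)$ taking $(y,v)$ to $(y,h^{-1}v')$. Replace $h$ by $h\tau$, which agrees with $h$ on $A(a,y)$, and append $v$ to $y$.

Treat the countably many $v$ in turn, and extend the resulting embedding to the algebraic closure. $\Box$
\epk

\section{Predimension and the axioms}\label{s4}

\bpk\label{predim}
Let $K$ be a field with a cover. Let $P$ be the graph of an equivariant partial map from $\bigsqcup U_s(K)$ to $\bigsqcup Y_s$ which respects sorts. Write $P(A)$ for the set of points of $P$ defined over a subfield $A$. For a tuple $b=(b_1,\ldots,b_n)$ of points $b_i=(x_i,y_i)$ of sorts $s_i$ put
$$d_i=\dim D_{s_i},\qquad d(b)=\sum d_i,\qquad \delta(b/A)=\trd(b/A)-d(b).$$
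The field $A\la b\ra$ and the number $\delta(b/A)$ depend only on the orbits of the $b_i$. For a set $I$ of indices, $b_I$ is the subtuple and $d_I=\sum_{i\in I}d_i$.

A tuple from $P$ is {\bf new} over $A$ if its entries lie in distinct orbits and outside $P(A)$. The field $A$ is {\bf strong} if $\delta(b/A)\ge0$ for all new $b$. It is {\bf closed} if $\delta(b/A)>0$ for all non-empty new $b$.

Let $A$ be strong and let $B\supseteq A$ have finite transcendence degree. Then $P(B)\setminus P(A)$ consists of finitely many orbits. If $b$ represents them, put
$$\delta(B/A)=\trd(B/A)-d(b)\ \ge 0.$$
This function is additive in chains of fields. It is submodular, since $P(B\cap B')=P(B)\cap P(B')$. So the usual formalism applies (\cite{Hr}; \cite{BK}, section 4):
\begin{itemize}
\item For a finite tuple $a$ let $\rk(a/A)$ be the least value of $\delta(B/A)$ with $a$ in $B$. Any $B$ attaining it is strong. The smallest such $B$ is the {\em hull} of $a$ over $A$.
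\item If $C$ is strong, $\rk(\cdot/C)$ is the rank function of a pregeometry $\cl$. Its closed sets are the closed fields containing $C$, and its relative rank over a strong $A\supseteq C$ is $\rk(\cdot/A)$.
\end{itemize}
A non-empty new $b$ is {\bf minimal} over $A$ if $\delta(b/A)=0$ and $\delta(b_I/A)>0$ for all non-empty proper subtuples. Any element of $\cl(A)$ is reached from a strong $A\supseteq C$ by adjoining finitely many minimal tuples in succession.
\epk

\bpk\label{steps} {\bf Lemma.} {\em Let $A$ be strong.
\begin{itemize}
\item[(i)] If $b$ is new over $A$ and $\delta(b/A)=0$, then $A\la b\ra$ is strong, and $P(A\la b\ra)\setminus P(A)$ consists of the orbits of the $b_i$.
\item[(ii)] If $H\supseteq A$ is closed and $t\notin H$, then $A\la t\ra$ is strong and $P(A\la t\ra)=P(A)$.
\end{itemize}}

{\bf Proof.} (i) If $bc$ is new over $A$, then $\delta(c/A\la b\ra)=\delta(bc/A)\ge0$. This gives both claims, because a point defined over a field has negative $\delta$ over it.

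(ii) Let $c$ be new over $A$. Split it into the part $c'$ defined over $H$ and the rest $c''$. Then
$$\trd(t,c/A)-d(c)\ \ge\ \delta(c'/A)+\big(\trd(t,c''/H)-d(c'')\big)\ \ge\ 1,$$
whether or not $c''$ is empty. So $\delta(c/A\la t\ra)\ge0$, and both claims follow. $\Box$
\epk

\bpk {\bf Definition.}
Let $V\subs\prod_{i\le n}\check D_{s_i}\times S_{s_i,\Gamma}$ be an irreducible variety over $K$, with generic point $(x_i,z_i)_{i\le n}$. Let $V_I$ be the closure of its projection to the factors in $I$. We call $V$
\begin{itemize}
\item {\bf free} if the $x_i$ are non-constant, belong to $U$ and lie in distinct orbits, and the $z_i$ are Hodge generic;
\item {\bf broad} if $\dim V_I\ge d_I$ for all $I$;
\item {\bf simple} if it is free, $\dim V=\sum d_i$, and $\dim V_I>d_I$ for all non-empty proper $I$.
\end{itemize}
A {\bf system} is a simple variety together with a lift to $Y$ of each point which occurs as a constant coordinate $z_i$. Each simple variety carries countably many systems. A {\bf solution} is a tuple $(x_i,y_i)_{i\le n}$ from $P$ whose image at level $\Gamma$ lies in $V$, such that $y_i=y_k$ whenever $z_i=z_k$ on $V$, and $y_i$ is the given lift whenever $z_i$ is constant.
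\epk

\bpk\label{axioms} {\bf The axioms.}
Let $P_{\rm an}$ be the graph of $p$ on $\bigsqcup D_s^\circ$. We say {\em $p$-strong} and {\em $p$-closed} for the corresponding notions in $\C$. Fix a countable $p$-strong field $C$; one exists by \ref{closed}.

Our structures are fields $K\supseteq C$, with the elements of $C$ named, and with maps $q:U_s(K)\to\hat S_s(K)$. These are given in the language by their components at finite levels. Let $P$ be the graph of $q$.

\medskip
COV: The maps $q$ are equivariant and their images $Y_s$ form a cover. The sets $Y(C)$ and $P(C)$ are the same as for $p$.

\smallskip
SCH: $C$ is strong.

\smallskip
EC: For every system and every finite tuple $a$ with $V$ defined over $C\la a\ra$, there is a solution which is generic in $V$ over $C\la a\ra$.

\smallskip
CC: The closure $\cl(a)$ of a finite tuple is countable.
\epk

\bpk {\bf Remark.} In an uncountable model {\em every} free and broad $V$ meets the graph in a point generic over any given finite tuple.

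To see this, take a strong field of definition $A$, of finite transcendence degree over $C$ and containing the tuple. We embed a generic point of $V$ into $K$ over $A$ step by step. Suppose some non-empty $I$ has $\dim V_I=d_I$, and take it minimal. Either $V_I$ is simple and we use EC, or $V_I=\{x\}\times S_\Gamma$ and we use $q(x)$. If there is no such $I$, we send one transcendental coordinate outside $\cl(A)$. In each case the remaining part stays broad over the enlarged field. By \ref{steps} that field is strong and has gained only the orbits already used. This also ensures that $q(x)$ is generic whenever it is needed.
\epk

\section{The continuation of the analytic covering}\label{s5}

\bpk\label{closed} {\bf Lemma.} {\em Every field $F\subs\C$ is contained in a $p$-closed field of the same cardinality.}

\medskip
{\bf Proof.} Let $b$ be a non-empty tuple from $P_{\rm an}$, new over $F$, with $\delta(b/F)\le0$, and suppose no proper subtuple has these properties. Let $W$ be the locus over $F$ of its image in $\prod\check D_{s_i}\times S_{s_i}$. We claim that this image is an isolated point of the intersection of $W$ with the graph of the uniformisation.

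Suppose it lies on a component $Z$ of positive dimension. Let $I$ be the set of $i$ for which $x_i$ is constant on $Z$, and let $I'\neq\emptyset$ be its complement. Then $Z$ lies in the fibre $W'$ of $W$ over $b_I$. Since $b_I$ is generic in $W_I$, we have $\dim W'=\trd(b/F\la b_I\ra)$. By \ref{basic}(ii), Fact~\ref{AS} applies to the factors in $I'$, and gives $\dim W'\ge1+d_{I'}$. Hence
$$\delta(b_I/F)=\delta(b/F)-(\dim W'-d_{I'})<0.$$
This is absurd if $I$ is empty, and otherwise contradicts the choice of $b$.

So each $W$ accounts for countably many such tuples, and there are at most $|F|$ of them. Adjoin them all to $F$, and repeat $\omega$ times. Suppose a non-empty tuple were new over the union, with $\delta\le0$. It would have these properties over some field of the chain, so one of its entries would be defined over the next field. Therefore the union is $p$-closed. $\Box$
\epk

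\bpk\label{tri} {\bf Lemma.} {\em Let $(x_i,z_i)_{i\le n}$ be a generic point over $F$ of a broad variety defined over $F$. Let $T_i$ be the set of coordinates of $x_i$ in an affine chart over $\Qb$. Then there are a partition $\{1,\ldots,n\}=O\sqcup I$, elements $t_i\in T_i$ for $i\in O$, and a linear order $\prec$ on $I$, such that
\begin{itemize}
\item[(i)] $\trd(t_O,z_I/F)=|O|+d_I$;
\item[(ii)] for $i\in I$, the point $x_i$ is algebraic over $F(t_O,\,z_k:k\prec i)$.
\end{itemize}}

{\bf Proof.} Rado's theorem \cite{Ra} says that a finite family of sets in a pregeometry has an independent transversal if any $k$ of the sets together have rank at least $k$. Apply it to algebraic independence over $F$, taking $d_i$ copies of the set of coordinates of $(x_i,z_i)$ for each $i$. We get an independent set with $d_i$ coordinates from each factor. If these are all coordinates of $z_i$, put $i$ in $I$. Otherwise put $i$ in $O$, and keep one $t_i\in T_i$. So (i) can be satisfied. Choose the data satisfying (i) with $|O|$ as large as possible.

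For $i\in I$ the point $x_i$ is algebraic over $F(t_O,z_{I\setminus\{i\}})$, since otherwise $i$ could be moved to $O$. The $z_k$, $k\in I$, are independent over $F(t_O)$. So there is a least set $N(i)\subs I\setminus\{i\}$ with $x_i$ algebraic over $F(t_O,z_{N(i)})$. Draw an arrow from $i$ to each element of $N(i)$. To get (ii) it is enough to show that this graph has no directed cycle.

Suppose $Z$ is a shortest cycle, and write $i^+$ for the successor of $i$ in it. Then $N(i)\cap Z=\{i^+\}$ for $i\in Z$. Put $L=F\la t_O,z_{I\setminus Z}\ra$. For each $i\in Z$, some $t_i\in T_i$ belongs to $L\la z_{i^+}\ra\setminus L$. The fields $L\la z_{i^+}\ra$ are independent over $L$, and so are these $t_i$. Thus all of $Z$ can be moved to $O$, a contradiction. $\Box$
\epk

\bpk\label{solve} {\bf Proposition.} {\em Let $F\subs\C$ be $p$-strong, with $|F|<\cc$. Let $V$ be free, broad and defined over $F$. Then $V$ has a point $(x_i,z_i)_{i\le n}$, generic over $F$, with the following properties.
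\begin{itemize}
\item[(i)] If $x_i\in D$ then $z_i=p_\Gamma(x_i)$. These $z_i$ are distinct and not defined over $F$.
\item[(ii)] The field $F'=F\la x,z\ra$ is $p$-strong, and $P_{\rm an}(F')\setminus P_{\rm an}(F)$ consists of the orbits of the points $(x_i,p(x_i))$ with $x_i\in D$.
\end{itemize}}

{\bf Proof.} Start with any generic point $(x,z)$. Apply \ref{tri}, using the charts of \ref{basic}(iii). We build an embedding $\sigma:F\la x,z\ra\to\C$ over $F$ in finitely many steps, keeping its current image $E$ a $p$-strong field. The image of $(x,z)$ will be the required point.

In a {\em free step} we adjoin one transcendental element, and send it outside a $p$-closed field of cardinality $|F|$ containing $E$. By \ref{steps}(ii) the image stays $p$-strong and gains no point of $P_{\rm an}$. By \ref{closed}, fewer than $\cc$ values are forbidden.

First adjoin the $t_i$, $i\in O$, by free steps. Choose $\sigma t_i$ outside the bounded set of values which this coordinate takes on $D$. This guarantees $\sigma x_i\notin D$ for $i\in O$, however we continue.

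Next take $i\in I$ in increasing order. By \ref{tri}, $\sigma x_i$ is already defined, and $z_i$ is generic in $S_\Gamma$ over the current domain of $\sigma$. If $\sigma x_i\notin D$, adjoin $z_i$ by $d_i$ free steps.

Suppose $\sigma x_i\in D$, and put $b=(\sigma x_i,p(\sigma x_i))$. Then $b\in P_{\rm an}$ by \ref{basic}(i). Since $V$ is free, $b$ is not defined over $F$ and is not in an orbit gained earlier. So $b$ is new over $E$. As $E$ is $p$-strong and contains $\sigma x_i$, the point $p_\Gamma(\sigma x_i)$ is generic in $S_\Gamma$ over $E$. We may therefore put $\sigma z_i=p_\Gamma(\sigma x_i)$. By \ref{steps}(i) the image stays $p$-strong and gains just the orbit of $b$.

Complete $\sigma$ by free steps. $\Box$
\epk

\bpk\label{constr} {\bf The construction.}
We build a continuous chain of pairs $(F_\alpha,P_\alpha)$, starting with $(C,P_{\rm an}(C))$. Each $F_\alpha$ is a $p$-strong field of cardinality less than $\cc$. Each $P_\alpha$ is the graph of an equivariant partial map $U(F_\alpha)\to Y(F_\alpha)$, and its points with $x\in D$ form exactly $P_{\rm an}(F_\alpha)$. There are three kinds of steps.

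\smallskip
(a) Given a finite tuple in $\C$, let $F_{\alpha+1}$ be its hull over $F_\alpha$ with respect to $P_{\rm an}$. Add the points of $P_{\rm an}(F_{\alpha+1})$.

\smallskip
(b) Given $x\in U(F_\alpha)\setminus D$ with no value yet, obtain $F_{\alpha+1}$ by $\dim D$ free steps. Choose $y\in Y(F_{\alpha+1})$ generic over $F_\alpha$, and add the orbit of $(x,y)$.

\smallskip
(c) Given a system over $F_\alpha$, take the point $(x,z)$ and the field $F_{\alpha+1}=F'$ from \ref{solve}. Lift each $z_i$ to $y_i\in Y$ as the system requires, with $y_i=p(x_i)$ whenever $x_i\in D$. These demands are compatible by \ref{solve}(i). Add the orbits of the $(x_i,y_i)$.

\smallskip
The result is again the graph of a map, because the action on $U$ is free. In every case $P_{\alpha+1}\setminus P_\alpha$ is represented by a finite tuple $b^\alpha$ such that
\begin{equation}\label{step}
\delta(b^\alpha_I/F_\alpha)\ge0\quad\mbox{for all }I.
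\end{equation}
In particular no entry of $b^\alpha$ is defined over $F_\alpha$.

List the tasks in order type $\cc$: each complex number once, each $x\in U(\C)\setminus D$ once, and each system over $\C$ exactly $\aleph_0$ times. Precede a task (b) or (c) by a step (a) which adjoins its parameters, and skip a task (b) if $x$ already has a value. Unions of chains of $p$-strong fields are $p$-strong, and $|F_\alpha|\le|\alpha|+\aleph_0$. So the construction goes through, and ends with $F_\cc=\C$. The union $P$ of the $P_\alpha$ is the graph of an equivariant map $q:U(\C)\to Y$ which agrees with $p$ on $D^\circ$.
\epk

\bpk\label{exist} {\bf Theorem.} {\em The structure $(\C,q)$ satisfies {\rm COV + SCH + EC + CC}.}

\medskip
{\bf Proof.} COV holds by construction. For SCH, group the entries of a new tuple by the step at which they were added, and sum the inequalities (\ref{step}). For EC, note that the $\aleph_0$ solutions made for a system are generic and independent over the field generated by $C$ and its field of definition. So all but finitely many remain generic over a given finite tuple.

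For CC, take a countable elementary submodel $N$ of a large part of the set-theoretic universe, containing the whole construction and a given finite tuple. It is enough to show that the field $A=N\cap\C$ is closed for $P$. We make three observations.

First, $A$ is $p$-closed. Indeed, by \ref{closed} each finite subset of $A$ lies in a countable $p$-closed field which belongs to $N$, and so is contained in $A$.

Second, if $\alpha\in N$ then $b^\alpha$ is defined over $A$.

Third, if $\alpha\notin N$ then
\begin{equation}\label{indep}
\delta(b^\alpha_I/A\la F_\alpha\ra)=\delta(b^\alpha_I/F_\alpha).
\end{equation}
To see this, let $\beta\le\cc$ be the least ordinal of $N$ above $\alpha$. It is a limit ordinal. The locus over $F_\beta$ of a finite tuple from $A$ belongs to $N$. So $A$ is algebraically independent from $F_\beta$ over $A\cap F_\beta$. Each element of $A\cap F_\beta$ lies in some $F_\gamma$ with $\gamma\in N$ and $\gamma<\beta$, hence with $\gamma<\alpha$. Thus $A\cap F_\beta\subs F_\alpha\subs F_{\alpha+1}\subs F_\beta$, which gives (\ref{indep}).

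Now let $b$ be non-empty and new over $A$. Changing representatives, we may assume that it consists of non-empty subtuples $c_k$ of $b^{\alpha_k}$, with $\alpha_1<\cdots<\alpha_r$. No $\alpha_k$ is in $N$. Write $\alpha=\alpha_1$ and $c=c_1$. By (\ref{step}) and (\ref{indep}),
$$\delta(b/A)\ \ge\ \delta(c/A)\ \ge\ \delta(c/A\la F_\alpha\ra)\ =\ \delta(c/F_\alpha)\ \ge\ 0.$$
Suppose $\delta(b/A)=0$. Then all these numbers vanish, and the locus of $c$ over $F_\alpha$ is defined over $A$.

Step $\alpha$ is not of kind (a), since $A$ is $p$-closed. If it is of kind (b), then its point $x$ is defined over $A$. If it is of kind (c), then by simplicity $c$ is the whole solution, so its variety $V$ is defined over $A$. Only countably many steps concern this $x$ or this $V$, so all of them belong to $N$. This contradicts $\alpha\notin N$. $\Box$
\epk

\section{Homogeneity and categoricity}\label{s6}

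Let $(K,q)$ and $(K',q')$ be models of the axioms. A {\em strong isomorphism} is a standard isomorphism $f:A\to A'$ over $C$, between countable strong subfields, with $fP(A)=P'(A')$.

\bpk\label{forth} {\bf Proposition.} {\em Let $f:A\to A'$ be a strong isomorphism. Suppose that $A$ has finite transcendence degree over a field $H\supseteq C$, where either $H=C$, or both $H$ and $H'=fH$ are closed. Then $f$ extends to an isomorphism $\cl(A)\to\cl(A')$ preserving $q$.}

\medskip
{\bf Proof.} By CC and back-and-forth, it is enough to extend $f$ to a strong isomorphism on $A\la b\ra$, for $b=(x_i,y_i)_{i\le n}$ minimal over $A$. Changing representatives, assume that any two $y_i$ are equal or lie in distinct orbits. Choose $\Gamma$ by \ref{OI}, for the tuple $x$ and the distinct $y_i$ not defined over $A$. Let $V$ be the locus over $A$ of $b$ at level $\Gamma$. Note that $y_{i,\Gamma}=y_{k,\Gamma}$ only if $y_i=y_k$.

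We look for a tuple $b'$ from $P'$, generic in $fV$ over $A'$, whose towers satisfy the same equalities, with $y'_i=fy_i$ for those $y_i$ which are defined over $A$. Such a $b'$ is new and has $\delta(b'/A')=0$. So \ref{transfer} and \ref{steps}(i) will give the extension.

Suppose some $x_i$ is defined over $A$. Then $n=1$ by minimality, and $V=\{x_1\}\times S_\Gamma$. The point $b'=(fx_1,q'(fx_1))$ is not in $P'(A')=fP(A)$. Since $A'$ is strong, $b'$ is generic in $fV$.

Otherwise $V$ is simple, and $fV$ with the lifts $fy_i$ is a system. If $H=C$, then EC gives $b'$ at once. So let $H$ be closed. Choose a finite tuple $a$ with $A'=H'\la a\ra$, and a field $H_0\subs H'$ of finite transcendence degree over $C$, such that
\begin{itemize}
\item $a$ is algebraically independent from $H'$ over $H_0$;
\item $fV$ and the finitely many orbits in $P'(A')\setminus P'(H')$ are defined over $A_0=H_0\la a\ra$.
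\end{itemize}
By EC there is a solution $b'$ generic over $A_0$. Let $I$ be the set of $i$ with $b'_i\in P'(A')$. These points are not defined over $A_0$, so they lie in $P'(H')$. The others form a new tuple over $A'$. Hence
$$d(b)-d_I\ \le\ \trd(b'/A')\ \le\ \dim V-\dim V_I.$$
By simplicity $I$ is empty or everything. In the first case $b'$ is generic over $A'$, as required. In the second case $b'$ is independent from $A_0$ over $H_0$, so $fV$ is defined over $H_0$. Then $V$ is defined over $H$ and $\delta(b/H)=0$, which is impossible as $H$ is closed. $\Box$
\epk

\bpk\label{lang}
For a finite tuple $a$, let $B$ be its hull over $C$, and let $b$ represent the orbits in $P(B)\setminus P(C)$. Then $B=C\la a,b\ra$. For each locus $\pi$ over $C$ of such a pair $(a,b)$, towers included, introduce a predicate $R_\pi$. It holds of $a$ when $(a,b)$ has locus $\pi$ for some choice of $b$.

There are only countably many $\pi$. Indeed, by \ref{OI}, $\pi$ is determined by a locus at a finite level, the elements of the groups $G_s$ relating its towers, and its towers from the countable set $Y(C)$.

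Let $\mathrm{tp}$ denote the quantifier-free type in this expanded language. If $a$ and $a'$ satisfy a common $R_\pi$, then \ref{transfer} gives a strong isomorphism of their hulls. So by \ref{forth}:

\smallskip
{\em $\mathrm{tp}(a)=\mathrm{tp}(a')$ if and only if $a\mapsto a'$ extends to an isomorphism $\cl(a)\to\cl(a')$ over $C$ preserving $q$.}

\smallskip
In particular the pregeometry is determined by the language.
\epk

\bpk\label{homog} {\bf Lemma.} {\em Let $f:H\to H'$ be a type-preserving bijection between countable closed subfields of $K$ and $K'$. Suppose that either
\begin{itemize}
\item[(i)] $a\notin H$ and $a'\notin H'$ are single elements, or
\item[(ii)] $a,a'$ are finite tuples with $\mathrm{tp}(H,a)=\mathrm{tp}(fH,a')$.
\end{itemize}
Then $f$ extends to an isomorphism $\cl(H,a)\to\cl(H',a')$ taking $a$ to $a'$.}

\medskip
{\bf Proof.} Since $H$ is closed, $q$ maps $U(H)$ onto $Y(H)$. So $f$ is a strong isomorphism. Case (i) follows from \ref{steps}(ii), \ref{transfer} and \ref{forth}.

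For (ii), let $A=H\la a,c\ra$ be the hull of $a$ over $H$, where $c$ represents the orbits in $P(A)\setminus P(H)$. As before, we may assume that its towers are equal or in distinct orbits. Choose $\Gamma$ by \ref{OI}, and let $W$ be the locus of $(a,c)$ over $H$ at level $\Gamma$. Take a finite tuple $h$ in $H$ which includes the coefficients of $W$ and $q$-preimages of those towers of $c$ which are defined over $H$, and such that $c$ is defined over $\cl(h,a)$.

By \ref{lang} there is an isomorphism $g$ of closures with $g(h,a)=(fh,a')$. Put $c'=gc$ and $A'=H'\la a',c'\ra$. Then $(a',c')$ lies on $fW$, and $g$ agrees with $f$ on the towers of $c$ defined over $H$. Let $I$ be the set of $i$ with $c'_i$ defined over $H'$. We have
\begin{align*}
\rk(a'/H')\ \le\ \delta(A'/H')\ &\le\ \dim W-\trd(c_I/H)-(d(c)-d_I)\\
&=\ \rk(a/H)-\delta(c_I/H).
\end{align*}
The two ranks are equal, because types determine the pregeometry. Since $H$ is closed, it follows that $I=\emptyset$ and that both inequalities are equalities. So $A'$ is strong, $(a',c')$ is generic in $fW$ over $H'$, and $c'$ represents all of $P'(A')\setminus P'(H')$. Now \ref{transfer} gives a strong isomorphism $A\to A'$ taking $a$ to $a'$, and \ref{forth} applies. $\Box$
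\epk

\bpk\label{cat} {\bf Theorem.} {\em The axioms {\rm COV + SCH + EC + CC} have exactly one model in each uncountable cardinality. If $H$ is a countable closed subfield of such a model, every permutation of a basis over $H$ extends to an automorphism over $H$.}

\medskip
{\bf Proof.} An uncountable model is a quasiminimal pregeometry structure in the sense of \cite{BHHKK}, Definition 2.1. Indeed, the pregeometry is determined by a countable language (\ref{lang}). It has countable closures, and hence infinite dimension, by CC. The generic type is unique by \ref{homog}(i). Homogeneity over the empty set and over countable closed sets holds by \ref{lang} and \ref{homog}(ii).

By \cite{BHHKK}, Theorem 2.3, the class generated from such a structure by closed substructures, isomorphisms and unions of chains of closed embeddings is excellent, and has exactly one member of each dimension. By \ref{lang} and \ref{homog}(i), any two uncountable models have isomorphic closed subfields of dimension $\aleph_0$. So they generate the same class. This proves uniqueness. Existence follows from \ref{exist}, since the axioms pass to closed subfields and to unions of chains of closed embeddings. The statement on automorphisms holds in every quasiminimal excellent class (\cite{Ki}, Theorem 3.3). $\Box$

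\medskip
In particular, the automorphisms fixing a finite tuple $a$ are transitive outside the countable set $\cl(a)$. So the model is quasiminimal, and it remains so after adding any relations invariant under its automorphisms.
\epk

\section{Special subvarieties and the relation $J$}\label{s7}

\bpk {\bf Proof of Theorem B and of \ref{aut}.}
Take $(\C,q)$ from \ref{exist}, and let $(\G,D)$ be any datum. A {\em presentation} of $x\in\check D(\C)$ is an expression $x=\iota(x_1,\ldots,x_n)$, with $\iota$ a special embedding and $x_k\in U_{s_k}(\C)$. Put
$$q(x)=\hat\iota\big(q(x_1),\ldots,q(x_n)\big)\ \in\ p(D)$$
if $x$ has a presentation and all its presentations give the same value. Let $q_\Gamma(x)$ be the image of $q(x)$ in $S_\Gamma$, for any level $\Gamma$.

A point $x\in D$ has a presentation, and by (\ref{HC}) every presentation gives the value $p(x)$. Outside a countable union of proper subvarieties, $x$ has presentations and $\iota$ is onto in all of them. They differ by automorphisms of the product datum, so they give the same value. Thus $q$ extends $p$ and has the required domain. The group $\G(\Q)^+$ permutes the special embeddings, so $q$ is equivariant. This proves (i).

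The maps just defined are invariant under the automorphisms of $(\C,q)$, since these fix $\Qb$. So (ii), (iii) and Corollary~\ref{aut} follow from \ref{cat}.

By \ref{special} and \ref{basic}(ii), Conjecture D says that $\delta(b/\Qb)\ge0$ for all tuples $b$ from $P_{\rm an}$ in distinct orbits. Equivalently, $\Qb$ is $p$-strong and $P_{\rm an}(\Qb)$ is empty. In this case we take $C=\Qb$, and SCH gives the same inequality for $q$. Conversely, the inequality for $q$ includes the one for $p$. $\Box$
\epk

\bpk\label{proofA} {\bf Proof of Theorem A.}
We run sections \ref{s4}--\ref{s6} with one sort, for which $d=1$ and the data are as follows.
\begin{itemize}
\item $U(K)$ is $K$ without the rational and the imaginary quadratic numbers. The group is $\mathrm{PGL}_2(\Q)$, and $D=\C\setminus\R$.
\item $Y$ is the set of isogeny classes of non-special points of the affine line, with the trivial action. A class takes the place of a tower, and any of its members takes the place of $y_\Gamma$.
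\item $p(x)$ is the class of $j(x)$ for $x\in\HH$, and the class of $j(-x)$ for $-x\in\HH$.
\end{itemize}
COV now says that $q$ is an invariant map from $U(K)$ onto $Y$, with $P(C)=P_{\rm an}(C)$. A system is just a simple variety, and a solution is a point of it with $z_i\in q(x_i)$ for all $i$. The other axioms are unchanged.

The proofs need four comments. In \ref{closed}, represent each orbit by a point of $\HH$. In \ref{solve}, use the coordinate $x$ itself and choose $\sigma t_i$ {\em real}; there are $\cc$ such choices and they lie outside $D$. In \ref{constr}, freeness of the action is not needed, since the action on $Y$ is trivial. Finally, every field isomorphism over $\Qb$ preserves $Y$. So \ref{OI} and \ref{transfer} reduce to extending a field isomorphism to algebraic closures, and the loci $\pi$ in \ref{lang} are loci of finite tuples.

We obtain \ref{exist} and \ref{cat} in this setting. Put $J(x)=q(x)$ on $U(\C)$. For imaginary quadratic $x$ let $J(x)$ be the class of $j(\pm x)$; this part of $J$ lies in $\Qb^2$ and is fixed by all automorphisms. Then $J$ satisfies \ref{J}(i)--(iii), and $(\C;+,\cdot,J)$ is quasiminimal. The modular Schanuel conjecture says that $\Qb$ is $p$-strong and $P_{\rm an}(\Qb)$ is empty, and the last statement follows as for Theorem B. $\Box$
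\epk

\bpk\label{limits}
The last statement explains why $J$ must be multivalued, and why neither construction can be expected to be explicit.

\medskip
{\bf Proposition.} {\em Let $f$ be an extension of $j$ to a co-countable subset of $\C$, such that $(\C;+,\cdot,f)$ is quasiminimal. Then
\begin{itemize}
\item[(i)] $f$ does not satisfy $f(-x)=f(x)$;
\item[(ii)] if $f$ is $\mathrm{SL}_2(\Z)$-invariant, its restriction to $\R$ is not Lebesgue measurable.
\end{itemize}}

{\bf Proof.} (i) Consider the four functions $f(3x)$ and $f((x+k)/3)$, for $k=0,\pm1$. Let $\Pi(x)$ be the product of their six differences, taken in a fixed order. On $\HH$ the group $\mathrm{SL}_2(\Z)$ permutes the four functions through $\mathrm{PSL}_2(\mathbb{F}_3)=A_4$. So $\Pi=R(j)$ on $\HH$, for a non-zero polynomial $R$. If $f$ is even, then $x\mapsto-x$ transposes two of the functions and fixes the others. So $\Pi=-R(f)$ on the lower half-plane. The definable set $\{x:\Pi(x)=R(f(x))\}$ is then neither countable nor co-countable.

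(ii) The action of $\mathrm{SL}_2(\Z)$ on $\R$ is ergodic. So a measurable invariant function is constant almost everywhere on $\R$. The corresponding fibre of $f$ is uncountable, and it meets $\HH$ in a countable set. $\Box$
\epk

\end{document}
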